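# Causal effects under cooperative interference on any network at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Sen gave consistent estimators of direct and indirect effects in a chain-graph model whose interaction matrix is mean-field and has small norm. Later work reached low temperature for dense graphs and Gaussian matrices. For nonnegative interactions we remove both the mean-field and the temperature hypotheses, assuming only bounded average weighted degree. Our estimator solves minimum cut problems and runs in almost-linear time. It is consistent outside a set of parameters of vanishing measure, and some exceptional set is unavoidable. We also prove that the effects have population limits on locally convergent sparse networks. For signed mean-field interactions, we show that the threshold for the norm is exactly 1, with NP-hardness above it.

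## 1. Setting and results

### 1.1 The model

We use the model of [1], which follows [3]. Let $\mu$ be a non-degenerate probability measure on $[-1,1]$, and let $A$ be a symmetric $n\times n$ matrix with zero diagonal. For $h\in\mathbb R^n$ put
$$\Psi(h)=\frac1n\log\int e^{\frac12y^\top Ay+h^\top y}\,\mu^{\otimes n}(dy),$$
and write $\langle\cdot\rangle_h$ for the corresponding Gibbs expectation. The function $\Psi$ is convex, $\nabla\Psi(h)=\langle Y\rangle_h/n$, and $|\Psi(h)-\Psi(h')|\le\|h-h'\|_1/n$.

We observe i.i.d. covariates $X_i\in[-1,1]^d$, treatments $T\in\{\pm1\}^n$, and outcomes $Y$ drawn from the Gibbs measure with fields $\tau T_i+X_i^\top\theta$. Both $A$ and $\mu$ are known. The parameter $\vartheta=(\tau,\theta)\in\Theta=[-B,B]^{d+1}$ is unknown.

The law of $(T,X)$ does not depend on $\vartheta$ and need not be known. Put $W_i=(T_i,X_i)$, fix $c_0>0$, and define
$$\mathcal G=\Big\{\frac1n\sum_iW_iW_i^\top\succeq c_0I\Big\},\qquad q=\mathbb P(\mathcal G^c).$$
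Under the propensity model of [1], $q\to0$ for a suitable $c_0$ [1, proof of Theorem 2.3].

For $p\in[0,1]$, let $S_i\in\{\pm1\}$ be i.i.d., independent of the data, with $\mathbb P(S_i=1)=p$. Put
$$h_i=\tau S_i+X_i^\top\theta,\qquad M(p)=\frac1n\mathbb E\sum_i\langle Y_i\rangle_h,\qquad D(p)=\frac1n\mathbb E\sum_iS_i\langle Y_i\rangle_h. \tag{1}$$
Treated and untreated units have mean outcomes $(M+D)/(2p)$ and $(M-D)/(2(1-p))$. Under the identification assumptions of [1], the direct, indirect and global effects are therefore
$$\mathrm{DE}(p)=\frac{D(p)+(1-2p)M(p)}{2p(1-p)},\quad \mathrm{IE}(p)=\frac{M(p)-D(p)}{2(1-p)}-M(0),\quad \mathrm{GATE}=M(1)-M(0). \tag{2}$$
The estimands of [1] are $\mathrm{DE}(\frac12)$ and $\mathrm{IE}(\frac12)$.

### 1.2 Best previous results

- Bhattacharya and Sen [1, Theorem 2.1] prove consistency when $\operatorname{Tr}A^2=o(n)$ and $\|A\|$ is below a small constant ($1/4$ in their proof). All their examples for this theorem have nonnegative entries. They also treat Gaussian matrices at high temperature.
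- Their sequel [2] treats binary outcomes at low temperature for dense graphs and Gaussian matrices, and proves population limits in those cases. It also proves hardness for spectral width $\lambda_{\max}-\lambda_{\min}$ slightly above 1, assuming an average-case conjecture about spiked Wishart matrices.
- Paschalidis, Daskalakis and Shah [4] treat general networks and sequential data under Dobrushin's weak-dependence condition.

For binary outcomes, Ising algorithms also apply in special cases. These include spectral width below 1 [5], nonnegative interactions with fields of one sign [6], and strong random fields on bounded-degree graphs [7]. The general mean-field regime has subexponential free-energy approximations [8].

Treatments produce fields of both signs. With such fields, approximating the ferromagnetic partition function to small relative error is equivalent to #BIS [9]. Liu and Yin [10] recently approximated #BIS in time $\exp(\tilde O(n^{1/3}))$, and Narang [11] treats graphs of low threshold rank or high girth.

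### 1.3 New results

Call $A$ *$K$-cooperative* if
$$A_{ij}\ge0\ \text{ for all } i,j,\qquad \sum_{i,j}A_{ij}\le Kn .$$
The constant $K$ is arbitrary, and the second condition is weaker than $\|A\|\le K$. This class contains every example in [1, Lemma 2.1] at every temperature. It also contains lattices, bounded-degree expanders, and sparse networks with hubs.

Write $\operatorname{err}Q=\mathbb E|\hat Q-Q|$ for an estimand $Q$, and $\operatorname{nnz}A$ for the number of nonzero entries of $A$. With $\bar Y=\frac1n\sum_iY_i$, let
$$\omega_p(s)=\mathbb E\langle\bar Y\rangle_{h+s\mathbf 1}-\mathbb E\langle\bar Y\rangle_{h-s\mathbf 1}.$$
Constants $C$ depend only on $K,B,d,c_0,\mu$ unless stated otherwise.

**Theorem 1 (main theorem).** Let $A$ be $K$-cooperative and $n^{-1/2}\le\varepsilon\le1$. For each $p$, the estimates $\hat M(p),\hat D(p)$ of Section 3 use a pseudo-likelihood fit and one minimum cut in a network with at most
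$$\exp\big(C\varepsilon^{-3}\log^2(2/\varepsilon)\big)\,(n+\operatorname{nnz}A) \tag{3}$$
arcs. The resulting estimators satisfy the following.

**(a)** For every $\theta$,
$$\int_{-B}^B\big[\operatorname{err}\mathrm{DE}(\tfrac12)+\operatorname{err}\mathrm{GATE}\big]\,d\tau\le C(\sqrt\varepsilon+q).$$

**(b)** For every $\vartheta\in\Theta$,
$$\int_0^1p(1-p)\operatorname{err}\mathrm{DE}(p)\,dp\le C(\varepsilon^{1/3}+q).$$

**(c)** For every $\theta$,
$$\int_{-B}^B\int_0^1(1-p)\operatorname{err}\mathrm{IE}(p)\,dp\,d\tau\le C(\sqrt\varepsilon+q).$$
If the first covariate is nonnegative with mean $\bar x>0$, such as an intercept or an indicator, then also
$$\int_{[-B,B]^2}\operatorname{err}\mathrm{IE}(\tfrac12)\,d\tau\,d\theta_1\le C\big(\sqrt{\varepsilon/\bar x}+q\big).$$

**(d)** For every $\vartheta$, $p$ and $s\in(0,1]$,
$$\max\{\operatorname{err}M(p),\operatorname{err}D(p)\}\le\omega_p(s)+C\varepsilon/s+2q.$$
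If $\|A\|<1$, then $\omega_p(s)\le 2s/(1-\|A\|)$.

**(e)** At every $\vartheta$ and $p$, four further cuts give intervals for $M(p)$ and $D(p)$. Each has coverage at least $1-q-C\sqrt\varepsilon$ and expected length at most $\omega_p(\varepsilon^{1/4})+C\varepsilon^{1/4}+2q$.

Take $\varepsilon=(\log n)^{-1/4}$ and suppose $q\to0$. The running time is then $(n+\operatorname{nnz}A)^{1+o(1)}$, and the errors in (a)–(c) tend to zero uniformly over all $K$-cooperative networks.

The computational tool is the following.

**Theorem 2.** Let $A$ be $K$-cooperative, $\rho\ge1$ and $\varepsilon\in(0,1]$. There is a random convex function $\hat\Psi$ such that
$$\mathbb E|\hat\Psi(h)-\Psi(h)|\le\varepsilon\quad\text{whenever }\|h\|_\infty\le\rho.$$
Its value and a subgradient at any point are given by one minimum cut of size (3), with $C=C(K,\rho)$. For $\pm1$ outcomes, $\varepsilon^{-3}$ in (3) can be replaced by $\varepsilon^{-1}$.

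A graph sequence *converges locally* if, for each $r$, the law of the rooted $r$-ball around a uniform vertex converges.

**Theorem 3 (population limits).** Let $G_n$ converge locally, with the degree of a uniform vertex uniformly integrable. Let $A=\beta\operatorname{Adj}(G_n)$ for any $\beta\ge0$.

1. For i.i.d. fields with any fixed bounded law, $\mathbb E\Psi(h)$ converges. The limit depends on the graphs only through their local limit.
2. Fix $\theta$. For all but countably many $\tau$, the effects $\mathrm{DE}(\frac12)$ and $\mathrm{GATE}$ converge, as do $\mathrm{DE}(p)$ and $\mathrm{IE}(p)$ for almost every $p$. If $\varepsilon,q\to0$, our estimators converge in probability to these limits.

Dembo and Montanari [12] proved convergence of the free energy for binary spins on tree-like graphs in a constant field. Part 1 allows fields of both signs and any local limit, although it gives no closed formula.

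The next result shows that the sign hypothesis cannot be dropped.

**Theorem 4 (signed interactions).** Let $\alpha(x)=\log\int e^{xy}\mu(dy)$.

**(a)** If $\|A\|\le\lambda<1$, the iteration $u^{0}=0$, $u^{k+1}=\alpha'(Au^k+h)$ of [1] satisfies, for every $h$,
$$\frac{\|u^k-\langle Y\rangle_h\|}{\sqrt n}\le\lambda^k+\frac1{1-\lambda}\sqrt{\frac{5\operatorname{Tr}A^2}{n}}.$$

**(b)** Let $\mu$ be uniform on $\{\pm1\}$ and $\theta=0$. For every $\zeta\in(0,1]$ there are $B,c>0$ such that the following holds unless $\mathrm{NP}=\mathrm{RP}$. No randomized polynomial-time algorithm, given $A$ and access to the digits of $\tau$, outputs $\widehat{\mathrm{DE}}\in[-2,2]$ with
$$\int_0^B\big|\mathbb E\,\widehat{\mathrm{DE}}-\mathrm{DE}(\tfrac12)\big|\,d\tau\le c$$
for all large $n$ and all $A$ with $\lambda_{\max}-\lambda_{\min}\le1+\zeta$ and $\operatorname{Tr}A^2\le n^\zeta$.

The matrices in (b) have norm at most $1+\zeta$, so the threshold in [1, Theorem 2.1] is 1. Part (a) is a routine sharpening of [1]. Part (b) strengthens [2, Theorem 2.1]: it replaces the Wishart conjecture by $\mathrm{NP}\ne\mathrm{RP}$, and it holds inside the mean-field class. Like those two theorems, it concerns evaluation at known parameters.

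Finally, no estimator of the indirect effect is uniformly consistent, whatever its running time.

**Proposition 5.** Let $\mu$ be uniform on $\{\pm1\}$, $\theta=0$, and $A=\frac\beta n(\mathbf 1\mathbf 1^\top-I)$ with $\beta>1$. Let the treatments be independent fair signs. Every estimator satisfies
$$\liminf_n\ \max_{\tau=\pm n^{-3/4}}\operatorname{err}\mathrm{IE}(\tfrac12)\ge x_*,$$
where $x_*>0$ solves $x_*=\tanh(\beta x_*)$.

**Scope.** The constants in (3) are very large, and the rate in almost-linear time is only logarithmic. We do not improve the Gaussian results of [1, 2]. We know no earlier statement of Theorem 2, but have not compared it with the intermediate estimates of [10, 11], which may overlap with it for binary outcomes. Our claims of novelty concern Theorems 1, 3 and 4(b).

## 2. The free energy as a ground state

We express a log-partition function as the maximum of a randomly perturbed system of replicas. The use of perturbed maxima goes back to perturb-and-MAP methods [13]. Our construction draws on the stochastic control formula of Boué and Dupuis [14], Eldan's stochastic localization [15], and sampled scenario trees [16].

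Let $\Sigma\subset[-1,1]$ be finite, with distinct points at distance at least $\eta\in(0,2]$. Let $H:\Sigma^n\to\mathbb R$ be arbitrary and $Z=\sum_ye^{H(y)}$. For $\varepsilon\in(0,1]$ set
$$t=8\eta^{-2}\log(8/\varepsilon),\qquad m=\lceil2t/\varepsilon\rceil,\qquad\delta=t/m,\qquad N=m^4 .$$

Take the rooted $N$-ary tree of depth $m$, with root $o$. Attach an independent $g_v\sim\mathcal N(0,I_n)$ to each vertex $v\ne o$, and a variable $y^\ell\in\Sigma^n$ to each leaf $\ell$. Write $\ell|k$ for the ancestor of $\ell$ at depth $k$, and $\bar y_v$ for the average of $y^\ell$ over the leaves below $v$. Define
$$\mathcal E(\mathbf y)=\frac1{N^m}\sum_\ell\Big[H(y^\ell)+\sqrt\delta\sum_{k=1}^m g_{\ell|k}^\top y^\ell-\frac\delta2\sum_{k=0}^{m-1}\|y^\ell-\bar y_{\ell|k}\|^2\Big],\qquad V=\max_{\mathbf y}\mathcal E(\mathbf y). \tag{4}$$

**Proposition 6.** For every $H$, we have $\mathbb E|V-\log Z|\le\varepsilon n$.

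*Proof.* Let $G\sim\mathcal N(0,I_n)$ and
$$f(x)=\max_{y\in\Sigma^n}\Big[H(y)+x^\top y-\frac t2\|y\|^2\Big].$$
The function $f$ is 1-Lipschitz for $\|\cdot\|_1$.

**Step 1: a Gaussian integral.** The density of $\mathcal N(ty,tI)$ with respect to $\mathcal N(0,tI)$ is $e^{x^\top y-t\|y\|^2/2}$. Bounding a maximum by a sum therefore gives $\mathbb Ee^{f(\sqrt tG)}\le Z$.

The cubes $\{x:\|x-ty\|_\infty<t\eta/2\}$ are disjoint. Since $\mathbb P(|G_1|\ge a)\le e^{-a^2/2}$, the cube indexed by $y$ has $\mathcal N(ty,tI)$-measure at least $(1-\varepsilon/8)^n\ge e^{-\varepsilon n/4}$. On that cube, bound $f$ below by the term indexed by $y$. Summing over $y$ gives
$$\log Z-\varepsilon n/4\le\log\mathbb Ee^{f(\sqrt tG)}\le\log Z. \tag{5}$$

**Step 2: splitting.** On functions that are 1-Lipschitz for $\|\cdot\|_1$, define
$$\mathsf P\phi(x)=\mathbb E\phi(x+\sqrt\delta G),\qquad \mathsf R\phi(x)=\log\mathbb Ee^{\phi(x+\sqrt\delta G)},$$
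$$\mathsf Q\phi(x)=\sup_{u\in\mathbb R^n}\Big[\phi(x+\delta u)-\frac\delta2\|u\|^2\Big].$$
These operators are monotone and commute with translations and with adding constants. Hence they preserve the Lipschitz class. Moreover,
$$\phi\le\mathsf Q\phi\le\phi+\delta n/2,\qquad \mathsf R^mf(0)=\log\mathbb Ee^{f(\sqrt tG)}.$$

We claim that $\mathsf{QP}\phi\le\mathsf R\phi\le\mathsf{PQ}\phi$. For any $u$, a Gaussian shift and Jensen's inequality give
$$\mathsf R\phi(x)=\log\mathbb Ee^{\phi(x+\delta u+\sqrt\delta G)-\sqrt\delta\,u^\top G-\delta\|u\|^2/2}\ge\mathsf P\phi(x+\delta u)-\frac\delta2\|u\|^2 .$$
This proves the first inequality.

The second is the Bobkov–Götze dual form of Talagrand's inequality [17], which states that $W_2(\nu,\gamma)^2\le2\,\mathrm{KL}(\nu\|\gamma)$ for the standard Gaussian measure $\gamma$. Take $\nu(dg)\propto e^{\phi(x+\sqrt\delta g)}\gamma(dg)$, and couple $G'\sim\nu$ optimally with $G$. Then
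$$\mathsf R\phi(x)=\mathbb E\phi(x+\sqrt\delta G')-\mathrm{KL}(\nu\|\gamma)\le\mathbb E\Big[\phi(x+\sqrt\delta G')-\tfrac12\|G'-G\|^2\Big]\le\mathsf{PQ}\phi(x),$$
where the last step takes $u=(G'-G)/\sqrt\delta$.

Iterating the claim gives
$$(\mathsf{QP})^mf\le\mathsf R^mf\le\mathsf P(\mathsf{QP})^{m-1}\mathsf Qf\le(\mathsf{QP})^m\mathsf Qf\le(\mathsf{QP})^mf+\delta n/2.$$
Since $\delta\le\varepsilon/2$, combining this with (5) yields
$$\log Z-\varepsilon n/2\le(\mathsf{QP})^mf(0)\le\log Z. \tag{6}$$

**Step 3: sampling.** Put $F_\ell=f$ at each leaf. At an internal vertex $v$ with children $v1,\dots,vN$, put
$$U_v(x,u)=\frac1N\sum_{b=1}^NF_{vb}(x+\delta u+\sqrt\delta g_{vb})-\frac\delta2\|u\|^2,\qquad F_v(x)=\sup_uU_v(x,u).$$
Unroll this recursion at $x=0$, insert the definition of $f$, and use $t=m\delta$ to complete the squares. The result is the maximum of (4) with each internal $\bar y_v$ replaced by a free vector $u_v$. The optimal $u_v$ is $\bar y_v$, so $F_o(0)=V$.

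Every $F_v$ is 1-Lipschitz for $\|\cdot\|_1$. As a function of one Gaussian vector $j$ levels below $v$, the quantity $U_v(x,u)$ is therefore $\sqrt{\delta n}\,N^{-j}$-Lipschitz in Euclidean norm. There are $N^j$ such vectors. By Cauchy–Schwarz, $U_v(x,u)$ and $F_v(x)$ are jointly $\sigma$-Lipschitz in all the Gaussians, where
$$\sigma^2=\sum_{j\ge1}\delta nN^{-j}=\frac{\delta n}{N-1}.$$

Projecting $u$ onto $[-1,1]^n$ does not decrease $U_v(x,u)$. On that cube, $U_v(x,\cdot)$ is $2\delta$-Lipschitz for $\|\cdot\|_1$. Restricting each coordinate to the midpoints of $N$ equal subintervals thus loses at most $2\delta n/N$. Gaussian concentration and the sub-Gaussian maximal inequality over these $N^n$ points give
$$\sup_u\mathbb EU_v(x,u)\le\mathbb EF_v(x)\le\sup_u\mathbb EU_v(x,u)+\frac{2\delta n}N+\sigma\sqrt{2n\log N}.$$

The functions $F_{vb}$ are identically distributed, and each is independent of $g_{vb}$. Hence $\sup_u\mathbb EU_v(\cdot,u)=\mathsf{QP}(\mathbb EF_{v1})$. Induction over the $m$ levels gives
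$$0\le\mathbb EV-(\mathsf{QP})^mf(0)\le n\Big(\frac{2t}N+\sqrt{\frac{2tm\log N}{N-1}}\Big). \tag{7}$$

We have $m\ge8/\varepsilon$ and $t\le\varepsilon m/2$. So $2t/N\le\varepsilon/512$, and the quantity under the square root is at most $5\varepsilon m^{-2}\log m\le\varepsilon^2/6$. The right side of (7) is therefore at most $\varepsilon n/2$, and (6) gives $|\mathbb EV-\log Z|\le\varepsilon n/2$.

Finally, the Gaussian Poincaré inequality gives $\mathbb E|V-\mathbb EV|\le\sigma\le\varepsilon n/2$. ∎

**Proof of Theorem 2.** Let $\eta=1/\lceil(K+\rho)/\varepsilon\rceil$, and round each outcome to the nearest multiple of $\eta$. For $\|h\|_\infty\le\rho$, this changes $\Psi(h)$ by at most $(K+\rho)\eta/2\le\varepsilon/2$. For $\pm1$ outcomes, skip the rounding and take $\eta=2$.

Let $\mu_\eta$ be the resulting measure and $\Sigma$ its support. Apply Proposition 6, with accuracy $\varepsilon/2$, to
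$$H(y)=\tfrac12y^\top Ay+h^\top y+\sum_i\log\mu_\eta(y_i).$$
Set $\hat\Psi(h)=V/n$, using the same Gaussians for all $h$. This has the required accuracy.

The field enters (4) only through the term $h^\top\bar y_o$. Thus $\hat\Psi$ is convex, and $\bar y_o/n$ is a subgradient for any maximizer.

It remains to maximize (4). If $v$ has $n_v$ leaves below it, then
$$-\sum_{\ell\text{ below }v}\|y^\ell-\bar y_v\|^2=-\sum_{\ell\text{ below }v}\|y^\ell\|^2+\frac1{n_v}\sum_{\ell,\ell'\text{ below }v}(y^\ell)^\top y^{\ell'}.$$
So $\mathcal E$ is a sum of one-variable terms and products of two distinct variables with nonnegative coefficients.

We use the standard threshold encoding [18]. Write $\Sigma=\{s_0<\dots<s_r\}$, and encode each scalar variable $y$ by the bits $z_j=\mathbf 1\{y\ge s_j\}$, subject to $z_1\ge\dots\ge z_r$. Every function of $y$ is affine in these bits, and any two bits satisfy $zz'=\frac12(z+z'-|z-z'|)$. Hence $\mathcal E$ becomes
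$$\mathcal L(z)=c+\sum_ab_az_a-\sum_{\{a,a'\}}J_{aa'}|z_a-z_{a'}|,\qquad J_{aa'}\ge0. \tag{8}$$

Maximizing (8) is a minimum cut problem. The $J_{aa'}$ are edge capacities, the linear terms are arcs to the source or sink, and the order constraints are arcs of infinite capacity. There are $O(|\Sigma|^2N^{2m}(n+\operatorname{nnz}A))$ arcs. Since $N=m^4$ and $m=O(\varepsilon^{-1}\eta^{-2}\log(2/\varepsilon))$, this proves both size bounds. ∎

## 3. The estimator and the proof of Theorem 1

Put $\rho=(d+1)B+1$. The estimator is as follows.

1. Let $\hat\vartheta=(\hat\tau,\hat\theta)$ maximize over $\Theta$ the log pseudo-likelihood
$$l(\vartheta')=\frac1n\sum_i\big[Y_iW_i^\top\vartheta'-\alpha\big((AY)_i+W_i^\top\vartheta'\big)\big].$$
2. Draw $S$ as in (1), and set $\hat h_i=\hat\tau S_i+X_i^\top\hat\theta$ using the observed covariates.
3. Solve the minimum cut of Theorem 2 at $\hat h$, with independent Gaussians. Let $\hat u=\bar y_o$.
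4. Set $\hat M(p)=\mathbf 1^\top\hat u/n$ and $\hat D(p)=S^\top\hat u/n$. Substitute these in (2), and clip $\widehat{\mathrm{DE}}(p)$ to $[-2|\hat\tau|,2|\hat\tau|]$.

### 3.1 Parameter estimation

The following is the usual pseudo-likelihood argument, as in [1, 19]. We include it because $\|A\|$ may be unbounded.

**Lemma 7.** Uniformly in $\vartheta\in\Theta$, we have $\mathbb E[\|\hat\vartheta-\vartheta\|_1\mathbf 1_{\mathcal G}]\le Cn^{-1/2}$.

*Proof.* For any field $h$, let $\ell_i=(AY)_i+h_i$ and $\xi_i=Y_i-\alpha'(\ell_i)$. Given $Y_{-i}$, the variable $\xi_i$ has mean zero and variance at most 1. For $j\ne i$, the quantity $Y_j-\alpha'(\ell_j-A_{ij}Y_i)$ does not depend on $Y_i$. Therefore
$$\langle\xi_i\xi_j\rangle=\big\langle\xi_i\,[\alpha'(\ell_j-A_{ij}Y_i)-\alpha'(\ell_j)]\big\rangle. \tag{9}$$
Since $0<\alpha''\le1$, this has absolute value at most $2|A_{ij}|$. At the true fields, $\nabla l(\vartheta)=\frac1n\sum_iW_i\xi_i$, so
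$$\mathbb E\|\nabla l(\vartheta)\|^2\le(d+1)(1+2K)/n.$$

Let $L=2K(d+1)/c_0$. At most $Kn/L$ rows of $A$ have sum above $L$. These rows contribute at most $c_0/2$ in norm to $\frac1n\sum_iW_iW_i^\top$. In the other rows, the argument of $\alpha$ lies in $[-L-\rho,L+\rho]$, where $\alpha''\ge a$ for some $a>0$.

On $\mathcal G$, the function $l$ is therefore $(ac_0/2)$-strongly concave on $\Theta$. First-order optimality gives $\|\hat\vartheta-\vartheta\|\le2\|\nabla l(\vartheta)\|/(ac_0)$. ∎

### 3.2 Large responses are rare

We use the FKG inequality [20]: when $A_{ij}\ge0$, bounded increasing functions of $Y$ are nonnegatively correlated. Consequently, the Gibbs measure is stochastically increasing in $h$. The next lemma compares derivatives in different parameters, in the spirit of Aizenman and Grimmett [21].

**Lemma 8.** For $\tau\ne0$,
$$\int_0^1\omega_p(s)\,dp\le2se^{8\rho}/|\tau|.$$
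If the first covariate is nonnegative with mean $\bar x>0$, then for every $p$,
$$\int_{-B}^B\omega_p(s)\,d\theta_1\le4se^{8\rho}/\bar x.$$

*Proof.* Let $c_j(h)=\partial_{h_j}\langle\bar Y\rangle_h=\operatorname{Cov}_h(\bar Y,Y_j)$, and let $\nu_j$ be the law of $Y_j$. Conditioning on $Y_j=y$ adds $A_{ij}y$ to each other field. So $k(y)=\langle\bar Y\mid Y_j=y\rangle_h$ is nondecreasing and does not depend on $h_j$. We have
$$c_j(h)=\frac12\iint(k(y)-k(y'))(y-y')\,\nu_j(dy)\,\nu_j(dy'),$$
with a nonnegative integrand. Adding $a$ to $h_j$ multiplies $\nu_j$ by a density of at least $e^{-2|a|}$. Hence
$$c_j(h+ae_j)\ge e^{-4|a|}c_j(h)\ge0. \tag{10}$$

Now take $h$ as in (1). Put $M_\gamma=\mathbb E\langle\bar Y\rangle_{h+\gamma\mathbf 1}$ and $\chi_\gamma=\sum_j\mathbb Ec_j(h+\gamma\mathbf 1)$, so that $\omega_p(s)=\int_{-s}^s\chi_\gamma\,d\gamma$. Differentiating the product measure of $S$ and applying (10) gives
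$$\operatorname{sign}(\tau)\,\partial_pM_\gamma=\sum_j\mathbb E\int_{-|\tau|}^{|\tau|}c_j\big(h+\gamma\mathbf 1+(a-\tau S_j)e_j\big)\,da\ge2|\tau|e^{-8\rho}\chi_\gamma .$$
Integrate in $p$, use $|M_\gamma|\le1$, and then integrate in $\gamma$. This proves the first bound.

For the second bound, $\partial_{\theta_1}M_\gamma=\sum_j\mathbb E[X_{j1}c_j(h+\gamma\mathbf 1)]$. Inside $c_j$, replace $X_j$ by an independent copy. This changes $h_j$ by at most $2\rho$ and makes the two factors independent. By (10), $\partial_{\theta_1}M_\gamma\ge\bar xe^{-8\rho}\chi_\gamma$. Integrate in $\theta_1$ and $\gamma$. ∎

### 3.3 Proof of Theorem 1

As in [1, 2], we treat the effects as derivatives of a free energy. For $w\in\{\mathbf 1,S\}$, put
$$\Phi_w(s)=\mathbb E\Psi(h+sw),\qquad\hat\Phi_w(s)=\hat\Psi(\hat h+sw),\qquad r_s=|\hat\Phi_w(s)-\Phi_w(s)|.$$
The function $\Phi_w$ is convex, $\Phi_{\mathbf 1}'(0)=M(p)$, and $\Phi_S'(0)=D(p)$.

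For $|s|\le1$, three errors contribute to $r_s$:

- Replacing $\hat\Psi$ by $\Psi$ costs at most $\varepsilon$ in expectation, by Theorem 2 applied conditionally on the data and $S$.
- Replacing $\hat h$ by $h$ costs at most $\|\hat\vartheta-\vartheta\|_1$.
- The fields $h_i+sw_i$ are independent and bounded by $\rho$. By the Efron–Stein inequality, $\Psi(h+sw)$ has variance at most $\rho^2/n$.

By Lemma 7 and $\varepsilon\ge n^{-1/2}$, it follows that
$$\mathbb E[r_s\mathbf 1_{\mathcal G}]\le C\varepsilon. \tag{11}$$

Since $\hat u/n$ is a subgradient, for $s\in(0,1]$ we have
$$\frac{\hat\Phi_w(0)-\hat\Phi_w(-s)}s\le\frac{w^\top\hat u}n\le\frac{\hat\Phi_w(s)-\hat\Phi_w(0)}s. \tag{12}$$
The corresponding difference quotients of $\Phi_w$ enclose $\Phi_w'(0)$ and lie in $[\Phi_w'(-s),\Phi_w'(s)]$. On $\mathcal G^c$, the estimation error is at most 2. Therefore
$$\mathbb E\Big|\frac{w^\top\hat u}n-\Phi_w'(0)\Big|\le\Phi_w'(s)-\Phi_w'(-s)+\frac{C\varepsilon}s+2q. \tag{13}$$

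We also record the effect of clipping. Since $\partial_{h_i}\langle Y_i\rangle_h\in[0,1]$, we have $|\mathrm{DE}(p)|\le2|\tau|$. Clipping thus increases the error by at most $2|\hat\tau-\tau|$, and the clipped error is at most $4|\tau|+2|\hat\tau-\tau|$. Here $\mathbb E|\hat\tau-\tau|\le C(\varepsilon+q)$.

**Part (d).** By monotonicity, both $\langle Y_i\rangle_{h+sw}$ and $\langle Y_i\rangle_{h-sw}$ lie between $\langle Y_i\rangle_{h-s\mathbf 1}$ and $\langle Y_i\rangle_{h+s\mathbf 1}$. Hence
$$\Phi_w'(s)-\Phi_w'(-s)\le\omega_p(s). \tag{14}$$
Together with (13), this proves the first claim.

For the second claim, couple samples $Y\le Y'$ from the fields $h-s\mathbf 1$ and $h+s\mathbf 1$. Let $\Delta\ge0$ be the difference of their mean vectors. At any field, $\langle Y_i\rangle=\langle\alpha'(\ell_i)\rangle$, and $\alpha'$ is 1-Lipschitz. Thus $\Delta\le A\Delta+2s\mathbf 1$ coordinatewise, which gives $\|\Delta\|\le2s\sqrt n/(1-\|A\|)$. Finally, $\omega_p(s)=\mathbb E\,\mathbf 1^\top\Delta/n$.

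**Part (a).** The derivative $\Phi_S'(s)$ is $D(p)$ evaluated at the parameter $\tau+s$. This is a nondecreasing function of $\tau+s$ with values in $[-1,1]$. Hence
$$\int_{-B}^B[\Phi_S'(s)-\Phi_S'(-s)]\,d\tau\le4s.$$
Taking $s=\sqrt\varepsilon$ in (13) gives, for every $p$,
$$\int_{-B}^B\operatorname{err}D(p)\,d\tau\le C(\sqrt\varepsilon+q). \tag{15}$$
Now use $\mathrm{DE}(\frac12)=2D(\frac12)$, $M(0)=-D(0)$ and $M(1)=D(1)$. The unclipped estimates satisfy the same identities.

**Part (b).** For $\tau\ne0$, apply (d) and Lemma 8 with $s=\sqrt{\varepsilon|\tau|/B}$. This gives
$$\int_0^1[\operatorname{err}M(p)+\operatorname{err}D(p)]\,dp\le C\big(\sqrt{\varepsilon/|\tau|}+q\big). \tag{16}$$
If $|\tau|\ge\varepsilon^{1/3}$, the claim follows from (2) and (16). Otherwise it follows from the bound on the clipped error.

**Part (c).** By (2),
$$(1-p)\operatorname{err}\mathrm{IE}(p)\le\operatorname{err}M(p)+\operatorname{err}D(p)+\operatorname{err}M(0).$$
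The first claim follows from (15), (16) and the integrability of $|\tau|^{-1/2}$. For the second, apply (d) at $p=0$ and $p=\frac12$ with $s=\sqrt{\varepsilon\bar x}$, and use the second bound of Lemma 8.

**Part (e).** Take $s=\varepsilon^{1/4}$. Widen the interval in (12) by $\sqrt\varepsilon/s$ on each side, and intersect it with $[-1,1]$. It contains $\Phi_w'(0)$ whenever $r_{-s}+r_0+r_s\le\sqrt\varepsilon$. Markov's inequality and (11) give the coverage. The bounds (11) and (14) give the expected length. ∎

**Running time.** We count evaluations of $\alpha'$ and of the masses $\mu_\eta(\cdot)$ at unit cost. On $\mathcal G$, step 1 needs $O(\log n)$ projected gradient steps for accuracy $1/n$.

For $\varepsilon=(\log n)^{-1/4}$, the prefactor in (3) is $n^{o(1)}$. Raise any positive mass below $e^{-n^2}$ to $e^{-n^2}$, and round the capacities to multiples of $n^{-4}$. These changes add $O(1/n)$ to (11) and to the numerators in (12), which is absorbed in $C\varepsilon$. With high probability the rescaled capacities are polynomially bounded integers, so the almost-linear-time maximum flow algorithm of [22] applies.

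## 4. Proof of Theorem 3

**Part 1.** The idea is that minimum cut values can be approximated locally; compare [23].

Delete every edge incident to a vertex of degree above $\Delta$. This changes $\Psi$ by at most $\frac\beta n\sum_i\deg(i)\mathbf 1\{\deg(i)>\Delta\}$, which is uniformly small for large $\Delta$. The pruned graphs converge locally to the pruned limit. We may therefore assume that all degrees are at most $\Delta$.

By Theorem 2, it suffices to prove the claim for $\mathbb E\hat\Psi(h)$ with $\varepsilon$ fixed.

Extend $\mathcal L$ in (8) to the product $\mathcal K$ of the polytopes $\{1\ge z_1\ge\dots\ge z_r\ge0\}$. The extension is concave. Thresholding all coordinates at one common uniform level preserves the constraints and, in expectation, the value of $\mathcal L$. Hence $n\hat\Psi=\max_{\mathcal K}\mathcal L$.

Run $k$ steps of projected supergradient ascent from $z=0$, with step size $k^{-1/2}$ and the convention $\operatorname{sign}(0)=0$. Let $\bar z$ be the average iterate. The standard bound [24, proof of Theorem 3.2] is
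$$0\le\max_{\mathcal K}\mathcal L-\mathcal L(\bar z)\le\frac{\operatorname{diam}(\mathcal K)^2+\Lambda^2}{2\sqrt k},\qquad \Lambda^2=\sum_a\Big(|b_a|+\sum_{a'}J_{aa'}\Big)^2.$$
Each vertex carries boundedly many bits, and each summand of $\Lambda^2$ has bounded expectation. The expected gap is therefore at most $C'n/\sqrt k$, with $C'$ independent of $n$ and $k$.

The coefficients at vertex $i$ depend only on its degree and on the i.i.d. mark $(h_i,(g_{v,i})_v)$. Bits interact only at the same or adjacent vertices, and the projection acts separately at each vertex.

Split every edge term equally between its endpoints. Then $\mathcal L(\bar z)$ is a sum over vertices of one isomorphism-invariant function of the marked ball of radius $k+2$. Averaging over the marks leaves a function of the rooted ball, of which there are finitely many types. By local convergence, $\mathbb E\mathcal L(\bar z)/n$ converges to a value determined by the local limit. Let $k\to\infty$.

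**Part 2.** By Part 1, $\Phi_w$ converges pointwise to a convex function $\phi_w$. Suppose $\phi_w$ is differentiable at 0. Convexity then gives
$$\Phi_w'(0)\to\phi_w'(0),\qquad \lim_{s\downarrow0}\limsup_n\,[\Phi_w'(s)-\Phi_w'(-s)]=0.$$
So the estimand converges, and its estimator is consistent by (13).

For fixed $p$, the function $\phi_S(s)$ is a convex function of $\tau+s$. It is differentiable at $s=0$ for all but countably many $\tau$. Taking $p=0,\frac12,1$ handles $M(0)$, $\mathrm{DE}(\frac12)$ and $M(1)$.

Now fix $\tau\ne0$, and let $j_w(p)=\phi_w'(0+)-\phi_w'(0-)$. By convexity and (14),
$$j_w(p)\le\frac{\phi_w(s)+\phi_w(-s)-2\phi_w(0)}s\le\liminf_n\omega_p(s).$$
Fatou's lemma and Lemma 8 give $\int_0^1j_w\,dp\le2se^{8\rho}/|\tau|$ for every $s\in(0,1]$. Hence $j_{\mathbf 1}=j_S=0$ for almost every $p$, and (2) completes the proof. ∎

## 5. Signed interactions and the lower bounds

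### Proof of Theorem 4(a)

Identity (9) holds for interactions of either sign. Since $|\alpha'''|\le2$, Taylor's theorem gives
$$\langle\xi_i\xi_j\rangle=-A_{ij}\langle\xi_iY_i\alpha''(\ell_j)\rangle+R_{ij},\qquad |R_{ij}|\le2A_{ij}^2\quad(i\ne j).$$
The matrix $(A_{ij}^2)$ has row sums at most $\|A\|^2$. Thus, for every $c\in\mathbb R^n$,
$$\langle(c^\top\xi)^2\rangle\le(1+2\|A\|+2\|A\|^2)\|c\|^2\le5\|c\|^2.$$
Applying this to the rows of $A$ gives $\langle\|A\xi\|^2\rangle\le5\operatorname{Tr}A^2$.

The map $\Gamma(u)=\alpha'(Au+h)$ is a $\lambda$-contraction. Let $u^*\in[-1,1]^n$ be its fixed point. The vector $b=\Gamma(Y)=Y-\xi$ satisfies $\|b-\Gamma(b)\|\le\|A\xi\|$, so $\|b-u^*\|\le\|A\xi\|/(1-\lambda)$. The claim follows because $\langle b\rangle=\langle Y\rangle$ and $\|u^k-u^*\|\le\lambda^k\sqrt n$. ∎

### Proof of Theorem 4(b)

We combine integration over $\tau$, as in [2], with supercritical clique gadgets, as in [25]. There is $c_*>0$ such that approximating the maximum cut size $\mathrm{MC}(G)$ of a cubic graph on $k$ vertices within $c_*k$ is NP-hard [26].

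**The matrix.** Fix rationals $\beta\in(1,1+\zeta/2]$ and $\kappa\in(0,\zeta/6]$. Given $G$, let $L=k^{\lceil1/\zeta\rceil}$ and $n=kL$. Define
$$\tilde A=\frac1L\big(\beta I_k-\kappa\operatorname{Adj}(G)\big)\otimes\mathbf 1_L\mathbf 1_L^\top,\qquad A=\tilde A-\frac\beta LI_n.$$
The matrix $\tilde A$ has rank at most $k$ and spectrum in $[0,1+\zeta]$. So $A$ has zero diagonal and spectral width at most $1+\zeta$, and $\operatorname{Tr}A^2\le4k\le n^\zeta$ for large $k$. Its absolute row sums are at most 2.

**Zero field.** Put
$$\psi(x)=\frac\beta2x^2-\frac{1+x}2\log(1+x)-\frac{1-x}2\log(1-x).$$
Group the configurations by their $(L+1)^k$ possible vectors of block means. Stirling's formula gives, uniformly in $G$,
$$\Psi(0)=\frac1k\max_{x\in[-1,1]^k}\Big[\sum_a\psi(x_a)-\kappa\sum_{ab\in E(G)}x_ax_b\Big]+o(1).$$

The maxima of $\psi$ are at $\pm x_*$, where $x_*=\tanh(\beta x_*)>0$. The derivative $\psi'$ is strictly concave on $[0,1)$ and vanishes at $0$ and $x_*$, so $\psi''(x_*)<0$. Hence $\psi(x)\le\psi(x_*)-c_\beta(|x|-x_*)^2$ for some $c_\beta>0$.

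Move each $x_a$ to the nearer of $\pm x_*$, through a distance $d_a$. This lowers the objective by at most
$$\sum_a(3\kappa d_a-c_\beta d_a^2)\le\frac{9\kappa^2k}{4c_\beta}.$$
It follows that
$$\Psi(0)=\psi(x_*)+\kappa x_*^2\Big(\frac{2\,\mathrm{MC}(G)}k-\frac32\Big)+O_\beta(\kappa^2)+o(1). \tag{17}$$

**Large field.** Let $S$ be uniform on $\{\pm1\}^n$, and let $\nu$ be the product measure with means $S_i\tanh B$. Then
$$\Psi(BS)=\log\cosh B+\frac1n\log\mathbb E_\nu e^{y^\top Ay/2}.$$
Under $\nu$, each $y_i$ differs from $S_i$ independently with probability at most $e^{-2B}$. Each such difference changes $y^\top Ay/2$ by at most 4. Since $\mathbb ES^\top AS=0$, we obtain
$$|\mathbb E\Psi(BS)-\log\cosh B|\le e^{4-2B}.$$
Using $\mathrm{DE}(\frac12)=2\partial_\tau\mathbb E\Psi(\tau S)$, this gives
$$\Big|\Psi(0)-\log\cosh B+\frac12\int_0^B\mathrm{DE}(\tfrac12)\,d\tau\Big|\le e^{4-2B}. \tag{18}$$

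**The reduction.** Choose an integer $B$ with $e^{4-2B}\le\kappa^2$, and set $c=\kappa^2$. Suppose the algorithm exists. Run it at $k$ independent uniform points of $[0,B]$. The average output, multiplied by $B$, estimates the integral in (18) within $\kappa^2+o(1)$ with probability tending to 1.

By (17) and (18), this determines $\mathrm{MC}(G)/k$ within $O_\beta(\kappa)+o(1)$. For small enough fixed $\kappa$, the error is below $c_*$. Thus $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. ∎

### Proof of Proposition 5

Let $a=n^{-3/4}$, and let $P_\pm$ be the laws of the data at $\tau=\pm a$. We have $|D(\frac12)|=\frac12|\mathrm{DE}(\frac12)|\le a$. Therefore
$$\mathrm{KL}(P_+\|P_-)+\mathrm{KL}(P_-\|P_+)=2a\,(\mathbb E_+-\mathbb E_-)[T^\top Y]\le4na^2\to0.$$

By symmetry $M(\frac12)=0$, so $\mathrm{IE}(\frac12)=-M(0)+o(1)$.

At zero field, Stirling's formula shows that $|\bar Y|$ lies outside any fixed neighbourhood of $x_*$ with exponentially small probability. The field $a\mathbf 1$ changes probabilities by a factor $e^{o(n)}$, so $|\bar Y|\to x_*$ in probability under that field as well. Conditioning on $|\bar Y|$ gives
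$$\langle\bar Y\rangle_{a\mathbf 1}=\big\langle|\bar Y|\tanh(na|\bar Y|)\big\rangle_{a\mathbf 1}\to x_*.$$

Hence $\mathrm{IE}(\frac12)\to\pm x_*$ at $\tau=\pm a$. The two risks of any estimator sum to at least $(2x_*-o(1))(1-\mathrm{TV}(P_+,P_-))$, and $\mathrm{TV}(P_+,P_-)\to0$ by Pinsker's inequality. ∎
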